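\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Ga}{\mathbb{G}_{a,\mathrm{p}}}
\newcommand{\dis}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\card}{\operatorname{Card}}

\title{A short proof of Datta's theorem on\\ skew-symmetric biextensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A skew-symmetric biextension of a perfect, connected, commutative unipotent group by $\dis$ determines a metric group $A$. Drinfeld conjectured, and Datta proved, that the order of $A$ is a square and that its Witt class is zero or the class of the norm form of $\F_{p^2}$, according as the rank of the biextension is even or odd. We give a short proof, the same for all $p$. In even rank, a maximal connected isotropic subgroup cuts out a Lagrangian subgroup of $A$. The case of odd rank follows by adding one explicit biextension.
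\end{abstract}

\section*{Introduction}

The theorem reproved here (cf.\ thm.~\ref{main}, sec.~2.2) comes from the theory of character sheaves on unipotent groups \cite{BD}. That theory attaches a braided category to each $L$-packet. Drinfeld predicted that this category is modular, and that its Gauss sum is a power of $p$ up to a sign which is determined by the functional dimension. For a Heisenberg idempotent on a connected group, the category is described by the metric group $(A,q)$ of a skew-symmetric homomorphism $f$ from a commutative unipotent group $G$ to its Serre dual. The prediction about the sign then follows from the fact that the Witt class of $(A,q)$ records the parity of the \emph{rank} $\dim f(G)$ (cf.\ \cite{Dat}, sec.~2.4). This fact was conjectured in \cite{Dr} and proved by Datta \cite{Dat}. It is also used in Deshpande's study of these categories in general (cf.\ \cite{Des}, Thm.~A.13).

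Datta first treats all skew-symmetric biextensions of the additive group. For this he classifies them, proves that they descend along finite isotropic subgroups, and uses the classification of anisotropic quadratic forms over $\F_p$. He then argues by induction on $\dim G$, following the metric group through isogenies and through isotropic subquotients of $G$.\\

Our idea is to start from even rank instead of from dimension one. In even rank, a maximal connected isotropic subgroup $L \subset G$ is the neutral component of its own orthogonal, and this makes the image of $L \cap \ker f$ a Lagrangian subgroup of $A$. In odd rank, we add a single biextension of rank one and apply the even case. Thus we need neither of the two classifications, no descent along finite subgroups, and no comparison of $A$ with the metric group of a subquotient or of an isogenous group. We do not have to reduce to the case where $f$ is an isogeny, or to treat $p=2$ separately.

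The ingredients have the following sources. The existence in even rank of such a subgroup $L$, called \emph{almost Lagrangian}, is proved by Boyarchenko in \cite{Boy}, sec.~A.11. Our sec.~3 follows his strategy and is not claimed as new. It is included in full, and comes down to a count in the style of Tsen's theorem: $2n+1$ equations in $2n+2$ unknowns. The passage from $L$ to $A$ adapts an argument from \cite{Dat}, sec.~5.1, and the biextension of rank one is the example in \cite{Dat}, Appendix~A. What we contribute is the observation that these pieces suffice for the whole theorem. We know of no earlier proof along these lines.\\

The first two sections fix what we need about Serre duality and biextensions, state the theorem and compute the example. The third section concerns isotropic subgroups, and the fourth proves the theorem. An appendix collects the terminology of metric groups.\\

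\emph{Notation}. The ground field $k$ is algebraically closed of characteristic $p>0$. The letters $G, H, L, M$ stand for perfect commutative unipotent groups over $k$, that is, perfectizations of commutative unipotent algebraic groups. These form an abelian category, in which exactness can be tested on $k$-points. Subgroups are closed, elements are $k$-points, and $G^0$ is the neutral component of $G$. We write $i : \F_p \hookrightarrow \dis$ for the homomorphism with $i(1)=1/p$, and $\Nm(a)=a^{p+1}$ for the norm from $\F_{p^2}$ to $\F_p$.

\section{Serre Duality}

\subsection{Basic properties.}

For connected $G$, the Serre dual $G^*$ represents the functor $S \mapsto \Ext(G\times S,\dis)$ on perfect $k$-schemes. We use the following facts (cf.\ \cite{Beg}, Prop.~1.2.1):

\begin{enumerate}
\item[i)] $G \mapsto G^*$ is an additive contravariant functor from connected groups to connected groups, and $\dim G^*=\dim G$.
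\item[ii)] The natural map $G \to G^{**}$ is an isomorphism.
\item[iii)] The dual of a short exact sequence of connected groups is exact.
\end{enumerate}

A homomorphism $g$ of connected groups factors through its image $I$, so $g^*$ factors through $I^*$. Hence $\dim \operatorname{im} g^* \le \dim \operatorname{im} g$. Applying this to $g^*$ as well gives
\begin{equation}\label{rank}
\dim \operatorname{im} g^* = \dim \operatorname{im} g .
\end{equation}

\subsection{The additive group.}

Let $\Ga$ be the perfectization of the additive group. A connected group killed by $p$ is isomorphic to a power of $\Ga$ (cf.\ \cite{Ser}, Ch.~VII, Prop.~11). The endomorphisms of $\Ga$ are the finite sums $\sum_{m \in \mathbb{Z}} c_m\tau^m$, where $c_m \in k$ and $\tau(x)=x^p$.

We identify $\Ga$ with its dual by letting $u \in \Ga$ correspond to the extension
$$
z^p-z=uv
$$
of the $v$-line by $\F_p$, pushed out along $i$ (cf.\ \cite{Beg}, Prop.~1.1.1). This identification is its own dual, since the equation is symmetric in $u$ and $v$. Raising the right side of such an equation to the $p$-th power does not change the class of the extension, so $ucv^{p^m}$ may be replaced by $(cu)^{p^{-m}}v$. In other words,
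\begin{equation}\label{adjoint}
(c\tau^m)^*=\tau^{-m}c=c^{p^{-m}}\tau^{-m}.
\end{equation}

\section{Biextensions}

Let $G_1,G_2$ be connected. A biextension of $G_1\times G_2$ is a $\dis$-torsor $E$ over $G_1\times G_2$ with two compatible partial group laws. These make the restrictions $E|_{x\times G_2}$ a family of extensions of $G_2$, and the restrictions $E|_{G_1\times y}$ a family of extensions of $G_1$. Setting $f(x)=[E|_{x\times G_2}]$ identifies the group of classes of biextensions with $\Hom(G_1,G_2^*)$, and one has $f^*(y)=[E|_{G_1\times y}]$ (cf.\ \cite{Boy}, Lemma~A.17). The pullback of $E$ along $\varphi_1\times\varphi_2$ corresponds to $\varphi_2^*f\varphi_1$.

\subsection{The pairing.}

Two sections of a $\dis$-torsor differ by a locally constant function. In particular, an extension of a connected group by $\dis$ has at most one splitting. So $E$ has a unique section $s$ over $\ker f\times G_2$ which is additive in the second variable, and a unique section $t$ over $G_1\times\ker f^*$ which is additive in the first. Their difference
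$$
B(a,b)=s(a,b)-t(a,b)\in\dis \qquad (a\in\ker f,\ b\in\ker f^*)
$$
is a biadditive pairing, which factors through $\pi_0(\ker f)\times\pi_0(\ker f^*)$. It is nondegenerate by \cite{Boy}, Prop.~A.19. We recall the proof, in the form that we shall use.

\begin{prop}\label{nondeg}
If $a\in\ker f$ and $B(a,b)=0$ for every $b\in\ker f^*$, then $a\in(\ker f)^0$.
\end{prop}

\begin{proof}
The characters $\chi:\pi_0(\ker f)\to\dis$ separate points, so it is enough to write each of them as $-B(\,\cdot\,,b)$. Push out the sequence $0\to\ker f\to G_1\to f(G_1)\to 0$ along $\chi$. We get an extension $Z$ of $f(G_1)$ by $\dis$, and a homomorphism $\tilde f:G_1\to Z$ which lifts $f$ and restricts to $\chi$ on $\ker f$. By (ii) and (iii) of sec.~1.1, the map $G_2=G_2^{**}\to f(G_1)^*$ is surjective. Choose $b\in G_2$ mapping to $[Z]$.

Let $P$ be the universal biextension of $G_2^*\times G_2$. Then $E$ is the pullback of $P$ along $f\times\mathrm{id}$, and $Z\cong P|_{f(G_1)\times b}$. Thus $E|_{G_1\times b}$ is the pullback of $Z$ along $f$, which is split by $\tilde f$. This shows that $b\in\ker f^*$ and $t(\,\cdot\,,b)=\tilde f$. For $a \in \ker f$, on the other hand, $s(a,b)$ is the zero of $Z$, because the splitting of $P|_{0\times G_2}$ consists of the zeros of the groups $P|_{G_2^*\times y}$. Hence $B(a,b)=-\chi(a)$.
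\end{proof}

\subsection{The metric group.}

Now let $G_1=G_2=G$. The biextension $E$ is called \emph{skew-symmetric} if the torsor $E$ has a section $x\mapsto\delta(x)$ over the diagonal of $G \times G$. We normalize this section by $\delta(0)=s(0,0)$, which makes it unique. Put $A=\pi_0(\ker f)$, a finite $p$-group. The function
$$
q(a)=s(a,a)-\delta(a)\in\dis \qquad (a\in\ker f)
$$
is locally constant, so it is a function on $A$. The basic properties of this construction are that $f^*=-f$, and that $q$ is a quadratic form with
$$
q(a+b)-q(a)-q(b)=B(a,b)
$$
(cf.\ \cite{Boy}, sec.~A.10, in particular Lemma~A.26). By prop.~\ref{nondeg}, $(A,q)$ is therefore a metric group (cf.\ Appendix).

\begin{thm}[Datta]\label{main}
Let $G$ be a perfect, connected, commutative unipotent group over $k$. Let $E$ be a skew-symmetric biextension of $G\times G$, with homomorphism $f:G\to G^*$ and metric group $(A,q)$. Then:

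\emph{a)} $\card(A)$ is an even power of $p$.

\emph{b)} In the Witt group,
$$
[(A,q)]=
\begin{cases}
0 & \text{if $\dim f(G)$ is even,}\\
[(\F_{p^2},\, i\circ\Nm)] & \text{if $\dim f(G)$ is odd.}
\end{cases}
$$
\end{thm}

\emph{Remark}. The signs in the definitions of $B$ and $q$ are a matter of convention. They affect neither orthogonality nor the theorem, since multiplication by an element of norm $-1$ carries $\Nm$ to $-\Nm$.

\subsection{An example.}

Let $E_0$ be the biextension of $\Ga\times\Ga$ corresponding to the surjective homomorphism $f_0=\tau-\tau^{-1}$.

\begin{lem}\label{example}
$E_0$ is skew-symmetric, and its metric group is $(\F_{p^2},\,-i\circ\Nm)$.
\end{lem}

\begin{proof}
The equation of $E_0$ is $z^p-z=(u^p-u^{1/p})v$, and $\ker f_0=\F_{p^2}$. The section $s$ is $z=0$. On the diagonal $u=v=x$, the equation is solved by $z=x^{1+1/p}$, which gives the section $\delta$. For $a\in\F_{p^2}$ we have $a^{1/p}=a^p$, so $s(a,a)-\delta(a)=-i(a^{1+p})$.
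\end{proof}

\section{Isotropic Subgroups}

In this section $G$ is connected, and $f:G\to G^*$ is any homomorphism with $f^*=-f$. Neither $A$ nor $q$ plays a role. As explained in the introduction, the results are those of \cite{Boy}, sec.~A.11.

For a connected subgroup $j:H\hookrightarrow G$, put $H^\perp=\ker(j^*f)$. An \emph{isotropic} subgroup of $G$ is a connected subgroup $H$ with $H\subset H^\perp$, that is, with $j^*fj=0$.

\subsection{Existence.}

\begin{lem}\label{isotropic}
If $\dim G\ge 2$, then $G$ has a nonzero isotropic subgroup.
\end{lem}

\begin{proof}
It is enough to find a connected group $G'$ and a nonzero homomorphism $\varphi:G'\to G$ with $\varphi^*f\varphi=0$, for then $\varphi(G')$ is isotropic. To see this, write $\varphi=j\pi$, where $j$ is the inclusion of $\varphi(G')$, and put $h=j^*fj$. As $\pi$ is surjective, $\pi^*h\pi=0$ gives $\pi^*h=0$. Dually $h^*\pi=0$, so $h^*=0$ and $h=0$.

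Let $p^e$ be the exponent of $G$. If $e\ge2$, take for $\varphi$ the multiplication by $p^{e-1}$ on $G$. Then $\varphi^*f\varphi=p^{2e-2}f=0$.

If $e=1$, then $G\cong\Ga^d$ with $d\ge2$. Let $j_1,j_2:\Ga\to G$ be the inclusions of the first two factors. Choose $n$ such that the four elements $f_{\alpha\beta}=j_\alpha^*fj_\beta\in\End(\Ga)$ involve only powers $\tau^m$ with $|m|\le n$. We look for $\varphi:\Ga\to G$ of the form
$$
\varphi=j_1\varphi_1+j_2\varphi_2,\qquad \varphi_\alpha=\sum_{m=0}^n c_{\alpha m}\tau^m,
$$
with $2n+2$ unknown coefficients $c=(c_{\alpha m})$. By \eqref{adjoint},
$$
\varphi^*f\varphi=\sum_{\alpha,\beta}\varphi_\alpha^*f_{\alpha\beta}\varphi_\beta=\sum_{m=-2n}^{2n}Q_m(c)\,\tau^m,
$$
where each $Q_m^{p^{2n}}$ is an ordinary polynomial in $c$ without constant term. Since $\varphi^*f\varphi$ is the negative of its dual, \eqref{adjoint} also gives $Q_{-m}=-Q_m^{p^{-m}}$. So $\varphi^*f\varphi=0$ amounts to the $2n+1$ polynomial equations
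$$
Q_m(c)^{p^{2n}}=0 \qquad (0\le m\le 2n).
$$
Their zero set in $k^{2n+2}$ contains the origin, so by Krull's theorem it has dimension at least one. As $k$ is algebraically closed, it contains a point $c\neq0$.
\end{proof}

\subsection{Maximal isotropic subgroups.}

\begin{prop}\label{maximal}
Let $L\subset G$ be an isotropic subgroup of maximal dimension. If $\dim f(G)$ is even, then $(L^\perp)^0=L$.
\end{prop}

\begin{proof}
Put $M=(L^\perp)^0 \supset L$. Let $\pi:M\to M/L$ be the projection, and let $f_M$ be the composite $M\hookrightarrow G\xrightarrow{f}G^*\to M^*$. The composite of $f_M$ with $M^*\to L^*$ is zero, and dually $f_M$ vanishes on $L$. By (iii) of sec.~1.1, we therefore have $f_M=\pi^*f'\pi$ for a unique $f':M/L\to(M/L)^*$. Uniqueness gives $f'^*=-f'$.

The preimage in $M$ of a subgroup isotropic for $f'$ is connected and isotropic for $f$. By the maximality of $L$, the group $M/L$ has no nonzero isotropic subgroup. This has two consequences. First, $\dim M/L\le1$, by lem.~\ref{isotropic}. Second, $(\ker f)^0\subset L$, because $(\ker f)^0$ lies in $M$ and its image in $M/L$ is killed by $f'$.

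Let $j$ be the inclusion of $L$ in $G$. The dual of $j^*f$ is $-fj$, so \eqref{rank} gives $\dim G/M=\dim f(L)$. Counting dimensions along the chain $(\ker f)^0\subset L\subset M\subset G$, we obtain
$$
\dim f(G)=\dim L/(\ker f)^0+\dim M/L+\dim G/M=2\dim f(L)+\dim M/L .
$$
Thus $\dim M/L$ is even, hence zero, and $M=L$.
\end{proof}

\section{Proof of the Theorem}

\subsection{The case of even rank.}

Suppose that $\dim f(G)$ is even. By prop.~\ref{maximal}, there is a connected subgroup $j:L\hookrightarrow G$ with $(L^\perp)^0=L$. Let $\Lambda$ be the image of $L\cap\ker f$ in $A$.

\begin{lem}\label{lagrangian}
$\Lambda$ is a Lagrangian subgroup of $(A,q)$.
\end{lem}

\begin{proof}
The restriction of $E$ to $G\times L$ is the biextension corresponding to $g=j^*f$, and
$$
\ker g=L^\perp,\qquad \ker g^*=L\cap\ker f .
$$
Let $s',t',B'$ be its sections and its pairing (cf.\ sec.~2.1). By the uniqueness of splittings, $s'=s$ over $\ker f\times L$ and $t'=t$ over $G\times(L\cap\ker f)$. Hence $B'=B$ on $\ker f\times(L\cap\ker f)$.

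Since $L\subset L^\perp$, the section $s'(x,x)$ is defined on the whole diagonal of $L\times L$. It agrees with $\delta(x)$ at $x=0$, hence for all $x\in L$, as $L$ is connected. For $a\in L\cap\ker f$ this gives $q(a)=s'(a,a)-\delta(a)=0$. So $q$ vanishes on $\Lambda$, and in particular $\Lambda\subset\Lambda^\perp$.

Conversely, let $a\in\ker f$ represent an element of $\Lambda^\perp$. Then $B'(a,b)=0$ for all $b\in\ker g^*$. Prop.~\ref{nondeg}, applied to $g$, shows that $a\in(L^\perp)^0=L$. Thus $\Lambda^\perp=\Lambda$.
\end{proof}

It follows that $\card(A)=\card(\Lambda)^2$ and $[(A,q)]=0$. This is thm.~\ref{main} in even rank.

\subsection{The case of odd rank.}

Suppose that $\dim f(G)$ is odd. On the group $G\times\Ga$, consider the sum of the pullbacks of $E$ and $E_0$ along the two projections. Its homomorphism is $f\times f_0$, which has even rank $\dim f(G)+1$. Its sections $\delta$ and $s$ are the sums of those of $E$ and $E_0$. So it is skew-symmetric, and by lem.~\ref{example} its metric group is
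$$
(A,q)\oplus(\F_{p^2},\,-i\circ\Nm).
$$
By sec.~4.1, the order $p^2\card(A)$ of this group is an even power of $p$, and its class
$$
[(A,q)]-[(\F_{p^2},\,i\circ\Nm)]
$$
is zero. This proves (a) and (b) in odd rank, and completes the proof of thm.~\ref{main}.\qed\\

\emph{Remark}. One may think of $G$ as an even lattice and of $A$ as its discriminant group. Lem.~\ref{lagrangian} then corresponds to the familiar fact that the discriminant form has a Lagrangian subgroup whenever the lattice becomes hyperbolic over $\mathbb{Q}$. Prop.~\ref{maximal} says that in our setting the parity of the rank is the only obstruction to this. That is why one example of odd rank determines the Witt class of all the others.

\section*{Appendix: Metric Groups}

We follow \cite{DGNO}, Appendix~A, restricting to $p$-groups and using additive notation. Let $A$ be a finite abelian $p$-group. A function $q:A\to\dis$ is a \emph{quadratic form} if it is even and the pairing $q(a+b)-q(a)-q(b)$ is biadditive. When this pairing is nondegenerate, $(A,q)$ is a \emph{metric group}. In that case $\card(I)\card(I^\perp)=\card(A)$ for every subgroup $I$.

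If $q$ vanishes on $I$, then $I\subset I^\perp$ and $q$ makes $I^\perp/I$ a metric group, called a \emph{subquotient} of $A$. If moreover $I=I^\perp$, then $I$ is \emph{Lagrangian}. Two metric groups have the same \emph{Witt class} if they have isomorphic subquotients. Under orthogonal sum these classes form an abelian group, the $p$-part of the \emph{Witt group}, in which $[(A,-q)]=-[(A,q)]$. A metric group with a Lagrangian subgroup has class zero.

\begin{thebibliography}{DGNO}

\bibitem[B\'eg]{Beg} B\'egueri, L. \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France (N.S.), no.~4, 1980/81.

\bibitem[Boy]{Boy} Boyarchenko, M. \emph{Characters of unipotent groups over finite fields}, Selecta Math. (N.S.), \textbf{16}, 2010. arXiv: \texttt{0712.2614}.

\bibitem[BD]{BD} Boyarchenko, M., Drinfeld, V. \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, arXiv: \texttt{0810.0794}, 2008.

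\bibitem[Dat]{Dat} Datta, S. \emph{Metric groups attached to skew-symmetric biextensions}, arXiv: \texttt{0809.5082}, 2008.

\bibitem[Des]{Des} Deshpande, T. \emph{Modular categories associated to unipotent groups}, arXiv: \texttt{1201.6473}, 2012.

\bibitem[Dr]{Dr} Drinfeld, V. \emph{Lectures on the geometric aspects of character theory for unipotent groups}, University of Chicago, 2005 (unpublished; cited after \cite{Dat}).

\bibitem[DGNO]{DGNO} Drinfeld, V., Gelaki, S., Nikshych, D., Ostrik, V. \emph{On braided fusion categories I}, Selecta Math. (N.S.), \textbf{16}, 2010. arXiv: \texttt{0906.0620}.

\bibitem[Ser]{Ser} Serre, J.-P. \emph{Algebraic groups and class fields}, Graduate Texts in Math., \textbf{117}, Springer-Verlag, 1988.

\end{thebibliography}

\end{document}
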